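\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,array}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\maxr}{\mathit{max\_r}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\last}{\mathit{last}}
\newcommand{\key}{\mathit{key}}

\title{\bf Minmax-Regret Scheduling for Maximum Cost with Processing Time Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minmax-regret version of Lawler's scheduling problem $1|\mathit{prec}|f_{\max}$ is studied, with interval processing times and uncertain cost functions. Its worst case need not occur at the endpoints of the intervals. The problem is shown to be solvable in strongly polynomial time for piecewise linear costs. For maximum weighted tardiness with uncertain processing times, due dates and weights, the running time is $O(n^3\log n)$. For maximum lateness with $n$ jobs and $m$ precedence arcs, the previous $O(n^3)$ bound is reduced to $O(n^2+\min\{nm,n^{2.38}\})$, and to $O(n\log n)$ when $m=0$. An $O((n+m)^{2-\varepsilon})$ bound would refute the Strong Exponential Time Hypothesis.
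\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the sequencing of $n$ jobs on one machine under precedence constraints, where the processing time $p_j$ of job $j$ is only known to lie in an interval $[p_j^-,p_j^+]$. Job $j$ incurs a cost $f_j(C_j)$ that is nondecreasing in its completion time $C_j$, and the cost of a schedule is the largest cost of a job. The standard examples are the lateness $C_j-d_j$ and the weighted tardiness $w_j\max\{0,C_j-d_j\}$, whose due dates $d_j$ and weights $w_j$ may be uncertain too. The schedule must be fixed before the true values are revealed. Its \emph{regret} is its cost minus the optimal cost for those values, and we want to minimize the largest possible regret~\cite{KY97}.

With exact data this is the problem $1|\mathit{prec}|f_{\max}$, which Lawler~\cite{Law73} solved in $O(n^2)$ time. An easy deterministic problem need not have an easy minmax-regret version. Interval processing times make both the total completion time problem~\cite{LA06} and the two-machine flow shop~\cite{SS20} NP-hard.

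For Lawler's problem, special cases have been solved in a series of papers. Averbakh~\cite{Ave00} gave an $O(n^3)$-time algorithm for weighted tardiness when only the weights are uncertain, and $O(n^2)$ time was obtained later~\cite{VD10,BFSS16}. Brauner, Finke and Shafransky~\cite{BFS17} treated more general uncertain costs with fixed processing times. Kasperski~\cite{Kas05} allowed uncertain processing times and due dates for lateness, and his $O(n^4)$ bound was improved to $O(n^3)$ in~\cite{BFS17}. Without precedence constraints and with fixed processing times, $O(n\log n)$ time suffices for lateness; Bachtler, Krumke and Le~\cite{BKL20} proved this in the equivalent setting of makespan with uncertain release dates. Fridman, Pesch and Shafransky~\cite{FPS20} gave polynomial algorithms for uncertain processing times under further conditions on the cost functions.\footnote{We did not have access to the full text of~\cite{FPS20}. Our description of it is from memory, and our claims of novelty are subject to this reservation.} To our knowledge, the complexity of the problem with interval processing times has remained open for general costs, and already for weighted tardiness.

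The algorithms of~\cite{Ave00,Kas05} rely on a worst case in which every parameter is at an endpoint of its interval. This fails as soon as jobs of different weights have uncertain lengths. Take two unrelated jobs with
\begin{equation}\label{eq:example}
p_1\in[0,7],\quad d_1=4,\quad w_1=2,\qquad\qquad p_2=d_2=w_2=1 .
\end{equation}
The schedule $(1,2)$ costs $p_1$, and $(2,1)$ costs $2\max\{0,p_1-3\}$. So $(1,2)$ is optimal at both endpoints. Yet its regret is $3$ at $p_1=3$, whereas the regret of $(2,1)$ never exceeds $1$.

In this paper, we give a strongly polynomial algorithm for all continuous piecewise linear costs, and faster implementations for weighted tardiness and lateness. Table~\ref{tab:results} compares the bounds. We also show that the problem stays polynomial when the processing times range over any polytope, and that it becomes NP-hard when each of them must equal one of its two endpoints.

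\begin{table}[htb]
\caption{Minmax-regret algorithms for $1|\mathit{prec}|f_{\max}$ with uncertain processing times and costs. There are $m$ precedence arcs, the cost functions have $N$ linear pieces in total, and $\omega<2.38$ is an exponent for matrix multiplication.}\label{tab:results}
\medskip\centering\footnotesize
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|ll}
\hline
cost & previous results & this paper\\ \hline\hline
piecewise linear & special cases~\cite{BFSS16,BFS17,FPS20} & $O(n^2N(m+N\log N))$\\
weighted tardiness & $O(n^2)$ if only $w_j$ is uncertain~\cite{VD10,BFSS16} & $O(n^3\log n)$\\
lateness & $O(n^4)$~\cite{Kas05}, $O(n^3)$~\cite{BFS17} & $O(n^2+\min\{nm,n^{\omega}\})$\\
lateness, $m=0$ & $O(n^3)$~\cite{BFS17}; $O(n\log n)$ if $p_j$ is fixed~\cite{BKL20} & $O(n\log n)$\\ \hline
\end{tabular}
\end{table}

Our approach comes from the work of Tsou, Lin and Chen~\cite{TLC24} on minmax-regret broadcast centers of trees. They start from a base scenario in which the critical part of the tree has its largest weights, and sort the branches at a vertex as an optimal broadcast would serve them. They prove that a worst case arises by resetting the branches on one side of a threshold in this order to their smallest weights. They then evaluate all thresholds together, using lists of running maxima stored by differences. We use both the threshold scenarios and the lists.

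The obstacle is that, for general costs, the optimal order of the jobs changes with their lengths, so there is no single order in which to place a threshold. We therefore fix the optimal \emph{value} $z$ first. This turns the costs into deadlines, whose order does not depend on the processing times. For each $z$, one threshold scenario in that order is the worst, and at most one of its jobs has an intermediate length. What remains is to maximize a piecewise linear function of $z$. The shortening of early jobs used here is familiar from scheduling with controllable processing times~\cite{VWB82}, and worst cases with few intermediate values also occur in minmax-regret evacuation~\cite{GS19}. The outer loop of our algorithm is Lawler's backward rule, used for regret as in~\cite{Kas05} (see also~\cite{KZ16}). We evaluate it lazily, which saves a factor of $n$.

Section~\ref{sec:prelim} fixes the notation and gives two lemmas on deadlines. Section~\ref{sec:alg} describes the algorithm and states the main theorem. Sections~\ref{sec:correct} and~\ref{sec:time} prove its correctness and its time bounds. Section~\ref{sec:more} contains the extension to polytopes and the hardness results, and Section~\ref{sec:concl} lists some remaining questions.

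\section{Preliminaries}\label{sec:prelim}

Let $J=\{1,\ldots,n\}$ be the set of jobs. The precedence constraints form an acyclic digraph on $J$ with $m$ arcs. We write $i\preceq h$ if $i=h$ or there is a directed path from $i$ to $h$, and we number the jobs so that $i\preceq h$ implies $i\le h$. For $S\subseteq J$, let $\last(S)$ be the set of jobs $i\in S$ such that no other $h\in S$ has $i\preceq h$. A \emph{schedule} is a permutation $\pi$ of $J$ that respects $\preceq$. Let $S_j(\pi)$ consist of $j$ and the jobs before it in $\pi$. Writing $p(A)=\sum_{i\in A}p_i$, job $j$ is completed at time $p(S_j(\pi))$.

The vector $p$ ranges over $P=\prod_j[p_j^-,p_j^+]$, where $0\le p_j^-\le p_j^+$. All completion times lie in $[0,H]$, where $H=p^+(J)$. The cost function of job $j$ ranges over a family $F_j$ of continuous nondecreasing functions on $[0,\infty)$. We assume that $F_j$ has members $f_j^-$ and $f_j^+$ such that
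\begin{equation}\label{eq:family}
f_j^-\le f\le f_j^+\quad\text{and}\quad f_j^+-f\ \text{is nondecreasing,}\qquad\text{for all } f\in F_j .
\end{equation}
Only $f_j^-$ and $f_j^+$ are part of the input. Condition~(\ref{eq:family}) holds trivially for any fixed cost function. It holds for lateness with $d_j\in[d_j^-,d_j^+]$. It also holds for weighted tardiness with $d_j\in[d_j^-,d_j^+]$ and $w_j\in[w_j^-,w_j^+]$, $w_j^-\ge0$, where
\[
f_j^-(t)=w_j^-\max\{0,t-d_j^+\},\qquad f_j^+(t)=w_j^+\max\{0,t-d_j^-\}.
\]

A \emph{scenario} $s$ consists of a vector $p\in P$ and a function $f_j\in F_j$ for each $j$. Define
\[
\cost^s(\pi)=\max_j f_j(p(S_j(\pi))),\qquad \opt^s=\min_\pi\cost^s(\pi),
\]
and $\maxr(\pi)=\sup_s\,(\cost^s(\pi)-\opt^s)$. Let $R^*=\min_\pi\maxr(\pi)$. A schedule with $\maxr(\pi)=R^*$ is a \emph{minmax-regret schedule}. Running times are measured on a RAM with unit-cost arithmetic.

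For a vector $D\in\mathbb{R}^J$ of deadlines, define
\[
D_i'=\min\{D_h\mid i\preceq h\},\qquad A_k=\{i\in J\mid D_i'\le D_k\}.
\]
Let $\sigma_D$ list the jobs by nondecreasing $D_i'$, with ties broken by index. The sets $A_k$ and the order $\sigma_D$ depend only on the outcomes of the comparisons among the deadlines. The next lemma is classical~\cite{LM69}; we include its short proof.

\begin{lemma}\label{lem:deadline}
The order $\sigma_D$ is a schedule, and each $A_k$ is a prefix of it that contains $k$. For $p\ge0$, some schedule completes every job $k$ by time $D_k$ if and only if $p(A_k)\le D_k$ for all $k$. In that case $\sigma_D$ does so.
\end{lemma}
\begin{proof}
If $i\preceq h$, then $D_i'\le D_h'$ and $i\le h$, so $\sigma_D$ is a schedule. The set $A_k$ is a prefix by definition, and it contains $k$ because $D_k'\le D_k$. Hence $\sigma_D$ completes $k$ by time $p(A_k)$, which proves sufficiency. Conversely, every $i\in A_k$ has some $h\succeq i$ with $D_h\le D_k$. A schedule that meets all deadlines thus completes all of $A_k$ by time $D_k$.
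\end{proof}

For a job $j$, let $\varphi^j$ be the choice of cost functions with $\varphi^j_j=f_j^+$ and $\varphi^j_i=f_i^-$ for $i\ne j$. Let $\opt_j(p)$ be the optimal cost in the scenario $(p,\varphi^j)$. It is continuous and nondecreasing in $p$. Set
\[
z_j=\opt_j(p^-),\qquad Z=1+\max_i f_i^+(H),
\]
so that $z_j\le\opt_j(p)<Z$ for all $p\in P$.

Let $z\ge\max_i\varphi_i^j(0)$; this holds whenever $z\ge z_j$. We call $D(z)$ a \emph{deadline vector of level $z$} for $j$ if, for all $i\in J$ and $t\in[0,H]$, we have $\varphi_i^j(t)\le z$ exactly when $t\le D_i(z)$. One such vector is
\begin{equation}\label{eq:inverse}
D_i(z)=\max\{t\in[0,H]\mid\varphi_i^j(t)\le z\}.
\end{equation}
We write $A_k(z)$ for the sets defined by $D(z)$, leaving $j$ implicit. Lemma~\ref{lem:deadline} gives the following.

\begin{lemma}\label{lem:level}
Suppose $p\ge0$ and $p(J)\le H$. Then $\opt_j(p)\le z$ if and only if $p(A_k(z))\le D_k(z)$ for all $k\in J$.
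\end{lemma}

\section{Finding a minmax-regret schedule}\label{sec:alg}

For $j\in S\subseteq J$, define
\[
g(S,j)=\max_{p\in P}\ \bigl(f_j^+(p(S))-\opt_j(p)\bigr).
\]
This measures the regret caused by job $j$ when it is processed last among the jobs of $S$, starting from time $0$. It can only increase when $S$ grows. So one can build a schedule backward, as in Lawler's rule, by always removing from the set $S$ of unscheduled jobs a job $j\in\last(S)$ with the smallest $g(S,j)$. The difficulty is to compute $g(S,j)$, whose maximum ranges over infinitely many vectors.

Define the \emph{base vector} $p^S$ by $p_i^S=p_i^+$ for $i\in S$ and $p_i^S=p_i^-$ for $i\notin S$. For a level $z\ge z_j$, the \emph{overflow} of the base vector is
\begin{equation}\label{eq:overflow}
\Delta_{S,j}(z)=\max\Bigl\{0,\ \max_{k\in J}\bigl(p^S(A_k(z))-D_k(z)\bigr)\Bigr\}.
\end{equation}
The \emph{threshold vector} $\beta_{S,j}(z)$ is obtained from $p^S$ as follows. Visit the jobs of $S$ in the order $\sigma_{D(z)}$ and shorten each toward its lower bound, stopping as soon as the total decrease equals $\Delta_{S,j}(z)$. In this order, the jobs of $S$ then have lengths of the form
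\[
p^-,\ \ldots,\ p^-,\ \text{(at most one intermediate value)},\ p^+,\ \ldots,\ p^+ .
\]
We shall see that only threshold vectors matter, so that $g(S,j)$ is the maximum over $z\ge z_j$ of
\begin{equation}\label{eq:psi}
\psi_{S,j}(z)=f_j^+\bigl(p^+(S)-\Delta_{S,j}(z)\bigr)-z .
\end{equation}

For instance, take~(\ref{eq:example}) with $S=\{1,2\}$ and $j=2$. We have $z_2=0$ and $p^S=(7,1)$, and we may use $D(z)=(4+z/2,\ 1+z)$. For $0\le z<6$, the overflow is $4-z/2$, the threshold vector is $(3+z/2,\ 1)$, and $\psi_{S,2}(z)=3-z/2$. For $z\ge6$, we have $\psi_{S,2}(z)\le7-z\le1$. The maximum is at $z=0$, which recovers the worst case $p_1=3$.

It would be wasteful to scan all levels again whenever $S$ changes. For each job $j$, we choose \emph{cut points}
\[
z_j=b_{j,0}<b_{j,1}<\cdots<b_{j,K_j}=Z
\]
that do not depend on $S$; the choice is made in Section~\ref{sec:time}. Let
\[
g_\ell(S,j)=\sup\{\psi_{S,j}(z)\mid b_{j,\ell-1}<z<b_{j,\ell}\},\qquad 1\le\ell\le K_j .
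\]
Algorithm~\ref{alg:main} keeps a lower bound $R$ on $R^*$ and a pointer $\ell_j$ for each job. Once an interval of job $j$ is known to give a value of at most $R$, the pointer passes it and never returns. The values $g_\ell(S,j)$ are supplied by Algorithm~\ref{alg:eval}.

\begin{algorithm}[htb]
\caption{Finding a minmax-regret schedule}\label{alg:main}
\begin{algorithmic}[1]
\Require the jobs, the precedence constraints, and the cut points.
\Ensure a minmax-regret schedule $\pi$ and its maximum regret $R$.
\State $S\leftarrow J$; $R\leftarrow0$; $\ell_j\leftarrow1$ for all $j\in J$;
\While{$S\ne\emptyset$}
\State $\key_j\leftarrow g_{\ell_j}(S,j)$ for all $j\in\last(S)$;\label{line:init}
\Repeat
\State choose $j\in\last(S)$ with the smallest $\key_j$;
\State $R\leftarrow\max\{R,\key_j\}$; $\ell_j\leftarrow\ell_j+1$;\label{line:raise}
\State \textbf{if} $\ell_j\le K_j$ \textbf{then} $\key_j\leftarrow g_{\ell_j}(S,j)$;\label{line:next}
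\Until{$\ell_j>K_j$};
\State put $j$ in position $|S|$ of $\pi$; $S\leftarrow S-\{j\}$;
\EndWhile
\State \Return $\pi$ and $R$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htb]
\caption{Computing $g_\ell(S,j)$}\label{alg:eval}
\begin{algorithmic}[1]
\State for each $k\in J$, represent $p^S(A_k(z))-D_k(z)$ on $(b_{j,\ell-1},b_{j,\ell})$ by line segments;
\State obtain $\Delta_{S,j}$ as the upper envelope of these segments and the zero function;
\State \Return the supremum of~(\ref{eq:psi}) over the pieces of the envelope.
\end{algorithmic}
\end{algorithm}

The next two sections prove our main theorem.

\begin{theorem}\label{thm:main}
Suppose that the processing times lie in intervals and that the cost functions satisfy~(\ref{eq:family}). A minmax-regret schedule and the value $R^*$ can be found in
\begin{enumerate}
\item[(a)] $O(n^2N(m+N\log N))$ time, if the functions $f_j^-$ and $f_j^+$ are piecewise linear with $N$ pieces in total;
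\item[(b)] $O(n^3\log n)$ time for weighted tardiness with interval due dates and weights;
\item[(c)] $O(n^2+\min\{nm,n^\omega\})$ time for lateness with interval due dates;
\item[(d)] $O(n\log n)$ time for lateness with interval due dates and no precedence constraints.
\end{enumerate}
\end{theorem}

\section{Correctness}\label{sec:correct}

We transform an arbitrary scenario in two steps without decreasing its regret. The first step fixes the cost functions.

\begin{fact}\label{fact:costs}
For every schedule $\pi$, we have $\maxr(\pi)=\max\{0,\ \max_j g(S_j(\pi),j)\}$.
\end{fact}

The second step fixes the processing times, given the level.

\begin{fact}\label{fact:threshold}
Suppose $j\in S$ and $z\ge z_j$. The vector $\beta_{S,j}(z)$ is well defined, and it maximizes $p(S)$ over all $p\in P$ with $\opt_j(p)\le z$. The maximum is $p^+(S)-\Delta_{S,j}(z)$.
\end{fact}

In particular, $\Delta_{S,j}$ and $\psi_{S,j}$ do not depend on which deadline vectors are used. The last fact justifies the division of the levels into open intervals.

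\begin{fact}\label{fact:levels}
We have $g(S,j)=\max_{z\ge z_j}\psi_{S,j}(z)=\max_\ell g_\ell(S,j)$. If $j\in S'\subseteq S$, then $g_\ell(S',j)\le g_\ell(S,j)$. The supremum defining $g_\ell(S,j)$ is unchanged if finitely many levels are omitted.
\end{fact}

The three facts are proved in Sections~\ref{sec:f1}--\ref{sec:f3}. Algorithm~\ref{alg:eval} is correct by~(\ref{eq:overflow}) and~(\ref{eq:psi}), and by Fact~\ref{fact:levels} it may ignore the values at the endpoints of the segments. We now verify Algorithm~\ref{alg:main}.

Let $S$ be nonempty and let $\pi^*$ be a minmax-regret schedule. The job $i$ of $S$ that comes last in $\pi^*$ belongs to $\last(S)$, and $S\subseteq S_i(\pi^*)$. By Fact~\ref{fact:costs}, we have $R^*\ge g(S_i(\pi^*),i)\ge g(S,i)$. Hence
\begin{equation}\label{eq:lower}
R^*\ \ge\ \min_{i\in\last(S)}g(S,i).
\end{equation}
We claim that the algorithm maintains
\[
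R\le R^*,\qquad\text{and}\qquad g_\ell(S,j)\le R\ \text{ for all } j\in S \text{ and }\ell<\ell_j .
\]
Both hold initially. By Fact~\ref{fact:levels}, each $\key_i$ is at most $g(S,i)$. So the smallest key is at most $R^*$ by~(\ref{eq:lower}), and line~\ref{line:raise} preserves the first statement. That line preserves the second statement too, since it makes $R$ at least the value of the interval being passed. Removing a job from $S$ does not increase any $g_\ell(S,j)$.

When job $j$ is placed, we have $S=S_j(\pi)$ and $\ell_j>K_j$, so $g(S_j(\pi),j)\le R$. Since $j\in\last(S)$ at that moment, $\pi$ respects the precedence constraints. Fact~\ref{fact:costs} now gives $\maxr(\pi)\le R\le R^*$, and therefore equality holds throughout.

\subsection{Proof of Fact~\ref{fact:costs}}\label{sec:f1}

Regret is nonnegative. Under $(p,\varphi^j)$, the regret of $\pi$ is at least $f_j^+(p(S_j(\pi)))-\opt_j(p)$. So $\maxr(\pi)$ is at least the stated value.

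Conversely, let $s=(p,f_1,\ldots,f_n)$ be a scenario under which $\pi$ has positive regret. Choose $j$ with $f_j(C)=\cost^s(\pi)$, where $C=p(S_j(\pi))$. Let $\sigma$ be optimal under $s$, and let $C'$ be the completion time of $j$ in $\sigma$. Since $f_j(C')\le\opt^s<f_j(C)$, we have $C'<C$. Put $\eta=f_j^+(C)-f_j(C)\ge0$. By~(\ref{eq:family}),
\[
f_j^+(C')\le f_j(C')+\eta\le\opt^s+\eta .
\]
Replacing $f_i$ by $f_i^-$ for $i\ne j$ does not increase the cost of any other job in $\sigma$. Hence $\opt_j(p)\le\opt^s+\eta$, and
\[
g(S_j(\pi),j)\ \ge\ f_j^+(C)-\opt^s-\eta\ =\ \cost^s(\pi)-\opt^s .
\]

\subsection{Proof of Fact~\ref{fact:threshold}}\label{sec:f2}

We abbreviate $A_k(z)$, $D_k(z)$, $\Delta_{S,j}(z)$ and $\beta_{S,j}(z)$ to $A_k$, $D_k$, $\Delta$ and $\beta$. Since $\opt_j(p^-)\le z$, Lemma~\ref{lem:level} gives $p^-(A_k)\le D_k$ for all $k$. Thus
\[
p^S(A_k)-D_k\ \le\ p^S(A_k)-p^-(A_k)\ \le\ p^+(S)-p^-(S).
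\]
So the jobs of $S$ can be shortened by a total of $\Delta$. The vector $\beta\in P$ is therefore well defined, and $\beta(S)=p^+(S)-\Delta$.

Recall that $A_k$ is a prefix of the order in which jobs are shortened. If no job outside $A_k$ is shortened, then $\beta(A_k)=p^S(A_k)-\Delta\le D_k$. Otherwise, every job of $A_k$ is at its lower bound, and $\beta(A_k)=p^-(A_k)\le D_k$. By Lemma~\ref{lem:level}, we have $\opt_j(\beta)\le z$.

Finally, let $p\in P$ satisfy $\opt_j(p)\le z$. For every $k$, Lemma~\ref{lem:level} gives
\begin{align*}
p(S)&=p(A_k)-p(A_k-S)+p(S-A_k)\\
&\le D_k-p^-(A_k-S)+p^+(S-A_k)\ =\ p^+(S)-\bigl(p^S(A_k)-D_k\bigr).
\end{align*}
Together with $p(S)\le p^+(S)$, this shows $p(S)\le p^+(S)-\Delta$.

\subsection{Proof of Fact~\ref{fact:levels}}\label{sec:f3}

By Fact~\ref{fact:threshold},
\[
\psi_{S,j}(z)=\max\{f_j^+(p(S))\mid p\in P,\ \opt_j(p)\le z\}-z .
\]
It follows that $\psi_{S,j}(z)\le g(S,j)$ for all $z\ge z_j$. If $p$ attains $g(S,j)$, then equality holds at $z^*=\opt_j(p)$, which lies in $[z_j,Z)$.

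The vectors $p$ allowed in this formula do not depend on $S$. So $\psi_{S,j}(z)$, and with it $g_\ell(S,j)$, can only increase when $S$ grows. The set of allowed vectors grows with $z$, so
\[
\psi_{S,j}(z+\varepsilon)\ge\psi_{S,j}(z)-\varepsilon\qquad\text{for all }\varepsilon>0 .
\]
Letting $\varepsilon$ tend to $0$ shows that omitting finitely many levels does not change the supremum over an interval that is open on the right. Omitting the cut points from $[z_j,Z)$ gives $\max_\ell g_\ell(S,j)=g(S,j)$.

\section{Time complexity}\label{sec:time}

Algorithm~\ref{alg:main} calls Algorithm~\ref{alg:eval} at most $n^2$ times in line~\ref{line:init} and at most $\sum_jK_j$ times in line~\ref{line:next}. With the keys in a heap, its other work takes $O(n^2+\sum_jK_j\log n)$ time. Each $z_j$ is found by Lawler's algorithm~\cite{Law73} in $O(n^2)$ steps and function evaluations. It remains to choose the cut points and to implement Algorithm~\ref{alg:eval}. Parts (a) and (b) of Theorem~\ref{thm:main} follow at once from the next two facts, which are proved in Sections~\ref{sec:pl} and~\ref{sec:wt}.

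\begin{fact}\label{fact:pl}
For piecewise linear costs, cut points with $K_j=O(nN)$ can be found in $O(nN\log N)$ time per job, such that each $g_\ell(S,j)$ is computable in $O(m+N\log N)$ time.
\end{fact}

\begin{fact}\label{fact:wt}
For weighted tardiness, after $O(n^3\log n)$ preprocessing, we have cut points with $K_j=O(n)$ such that each $g_\ell(S,j)$ is computable in $O(n\log n)$ time.
\end{fact}

Every number used in part (a) arises by a bounded number of arithmetic operations from input numbers and sums of processing times. The algorithm is therefore strongly polynomial. Parts (c) and (d) are proved in Sections~\ref{sec:late} and~\ref{sec:free}.

\subsection{Proof of Fact~\ref{fact:pl}}\label{sec:pl}

Fix $j$ and use the deadlines~(\ref{eq:inverse}). Let $N_i$ be the number of pieces of $\varphi_i^j$. Consider the values of $\varphi_i^j$ at $0$, at $H$, and at its breakpoints in between. Strictly between two consecutive such values, $D_i$ is the inverse of an increasing linear piece. Above the largest one, $D_i$ equals $H$. So $D_i$ consists of $O(N_i)$ affine pieces, possibly with jumps.

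For two jobs $i$ and $h$, overlaying the pieces gives $O(N_i+N_h)$ intervals. On each, $D_i$ and $D_h$ either coincide or meet at most once. Take as cut points all ends of pieces and all isolated meeting points in $(z_j,Z)$, together with $z_j$ and $Z$. There are $O(nN)$ of them, and they can be found and sorted in $O(nN\log N)$ time. Between consecutive cut points, every $D_i$ is affine and all comparisons among the deadlines have fixed outcomes. Hence the sets $A_k(z)$ are constant there.

To compute $g_\ell(S,j)$, find the affine formulas for the $D_i$ at the midpoint of the interval, in $O(N)$ time. A pass over the digraph in reverse order gives the values $D_i'$ at that point in $O(n+m)$ time. Sorting them and taking prefix sums gives all $p^S(A_k)$ in $O(n\log n)$ time. Now $\Delta_{S,j}$ is the upper envelope of $n+1$ lines, which takes $O(n\log n)$ time to construct. The function $p^+(S)-\Delta_{S,j}(z)$ is nondecreasing by Fact~\ref{fact:threshold}, so it passes each breakpoint of $f_j^+$ at most once. Thus $\psi_{S,j}$ has $O(n+N)$ affine pieces on the interval, and one scan finds its supremum.

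\subsection{Proof of Fact~\ref{fact:wt}}\label{sec:wt}

First compute the relation $\preceq$ in $O(n^3)$ time. Fix $j$, and let $w_i$ and $d_i$ be the weight and the due date in $\varphi_i^j$. All levels are nonnegative, so we may take
\[
D_i(z)=d_i+z/w_i\ \text{ if } w_i>0,\qquad D_i(z)=H\ \text{ if } w_i=0 .
\]
These are lines. The function $D_i'$ is the lower envelope of at most $n$ of them, so it is concave. Consequently,
\[
I_{i,k}=\{z\mid i\notin A_k(z)\}=\{z\mid D_i'(z)>D_k(z)\}
\]
is an open interval, possibly empty or unbounded. In other words, job $i$ leaves $A_k(z)$ at most once and enters it at most once as $z$ increases.

Construct each envelope $D_i'$ in $O(n\log n)$ time, and find each $I_{i,k}$ by binary search on it in $O(\log n)$ time. An endpoint of a nonempty $I_{i,k}$ that lies in $(z_j,Z)$, labelled by $(i,k)$, is called an \emph{event}. Sort the at most $2n^2$ events, and take the level of every $(n+1)$-th one as a cut point, discarding repetitions. Then $K_j\le2n+1$, and each open interval between consecutive cut points contains at most $n$ events.

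For each such interval, store its events in order. Also store a level $y$ in it that precedes all these events, and the $n$ values $D_i'(y)$. The preprocessing takes $O(n^2\log n)$ time for each $j$.

To compute $g_\ell(S,j)$, sort the stored values $D_i'(y)$ and obtain all $p^S(A_k(y))$ by prefix sums and binary search. Then go through the events. An event labelled $(i,k)$ changes $p^S(A_k(z))$ by $\pm p_i^S$ and affects no other sum. So the $n$ functions $p^S(A_k(z))-D_k(z)$ consist of at most $2n$ line segments in total. The upper envelope of $h$ segments can be constructed in $O(h\log h)$ time~\cite{Her89}, which gives $\Delta_{S,j}$ in $O(n\log n)$ time. Since $f_j^+$ is convex, $\psi_{S,j}$ is convex on each piece of the envelope. Its supremum on a piece is thus one of its limits at the two ends.

\subsection{Lateness with precedence constraints}\label{sec:late}

Fix $j$, and put $\delta_j=d_j^-$ and $\delta_i=d_i^+$ for $i\ne j$. We may take $D_i(z)=\delta_i+z$, so the sets $A_k$ do not depend on $z$. Let
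\[
L(S,j)=\max_k\bigl(p^S(A_k)-\delta_k\bigr).
\]
Then $\Delta_{S,j}(z)=\max\{0,L(S,j)-z\}$, and $\psi_{S,j}(z)=p^+(S)-d_j^--\max\{z,L(S,j)\}$. By Lemma~\ref{lem:deadline}, we have $z_j\le\opt_j(p^S)\le L(S,j)$. Fact~\ref{fact:levels} therefore gives
\begin{equation}\label{eq:late}
g(S,j)=p^+(S)-d_j^--L(S,j),
\end{equation}
in agreement with Kasperski's analysis~\cite{Kas05}. We take $K_j=1$, and show how to maintain $L(S,j)$ in $O(n)$ time per job $j$ over the whole run. The tool is a list of running maxima stored by differences, as in~\cite{TLC24}. Our lists only lose elements, so no priority queue is needed.

\begin{lemma}\label{lem:records}
The maximum of an array $X_1,\ldots,X_h$ can be maintained in $O(h+q)$ total time under $q$ updates, each of which subtracts a nonnegative number from a suffix.
\end{lemma}
\begin{proof}
Call a position $r$ a \emph{record} if $X_r>X_{r'}$ for all $r'<r$. An update never decreases an entry by more than it decreases a later entry. So a position that is not a record never becomes one. Keep the records in a linked list. With each record other than position $1$, store its value minus the value of the preceding record. The maximum is $X_1$ plus the sum of these differences, and we maintain both terms.

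Suppose that $c$ is subtracted from position $r$ onward. If $r=1$, only $X_1$ needs to be updated. Otherwise, find the first record at or after $r$, if there is one, and subtract $c$ from its difference. While the current record has a nonpositive difference, delete it and add that difference to the next record, if any, which becomes current. This deletes exactly the records that no longer exceed all entries before position $r$.

There are at most $h$ deletions in total. Finding the next undeleted position is the set union problem on a fixed path, for which $O(h+q)$ operations take $O(h+q)$ time~\cite{GT85}.
\end{proof}

Compute $\preceq$ in $O(n^2+\min\{nm,n^\omega\})$ time, by $n$ graph searches or by matrix multiplication~\cite{FM71}. Sort the set $\Theta$ of all values $d_i^-$ and $d_i^+$. Compute $e_i=\min\{d_h^+\mid i\preceq h\}$ for all $i$, with its rank in $\Theta$. For the fixed job $j$, the modified due date $\delta_i'=\min\{\delta_h\mid i\preceq h\}$ equals $\min\{e_i,d_j^-\}$ if $i\preceq j$, and $e_i$ otherwise. Its rank is thus available in constant time.

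For $t\in\Theta$ with $t\ge\min_k\delta_k$, define
\begin{equation}\label{eq:array}
X_t=p^S(\{i\mid\delta_i'\le t\})-t .
\end{equation}
If $\delta_k$ is the largest of $\delta_1,\ldots,\delta_n$ not exceeding $t$, then the set in~(\ref{eq:array}) is $A_k$, and $X_t\le X_{\delta_k}$. Hence $L(S,j)=\max_tX_t$. For $S=J$, the array is built in $O(n)$ time by grouping the jobs by rank. Removing a job $i$ from $S$ subtracts $p_i^+-p_i^-$ from the suffix $t\ge\delta_i'$. By Lemma~\ref{lem:records}, all $n$ arrays are maintained in $O(n^2)$ time, and~(\ref{eq:late}) gives each key in constant time. This proves Theorem~\ref{thm:main}(c).

\subsection{Lateness without precedence constraints}\label{sec:free}

When $m=0$, the $n$ arrays can be replaced by one. For $t\in\Theta$ and $j\in S$, let
\[
Y_t=p^S(\{i\mid d_i^+\le t\})-t,\qquad W_j=\{t\in\Theta\mid d_j^-\le t<d_j^+\}.
\]
The entry $X_t$ of job $j$ equals $Y_t+p_j^+$ if $t\in W_j$, and $Y_t$ otherwise. The entries of that array with $t<\min_id_i^+$ all have $t\in W_j$. Putting $M=\max\{Y_t\mid t\ge\min_id_i^+\}$ and $c_j=d_j^-+p_j^+$, we get
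\[
d_j^-+L(S,j)=\max\Bigl\{d_j^-+M,\ \max_{t\in W_j}(c_j+Y_t)\Bigr\}.
\]
By~(\ref{eq:late}), each iteration of Algorithm~\ref{alg:main} only needs a job of $S$ that maximizes this quantity, and the maximum itself. The first term is maximized by the job with the largest $d_j^-$, which a sorted list provides.

For the second term, build a balanced binary tree whose leaves are the elements of $\Theta$ in order. Each $W_j$ is the union of the leaf sets of $O(\log n)$ nodes, which have $O(\log n)$ ancestors in total. Enter $j$ in a doubly linked list at each of these nodes. If the jobs are entered in nonincreasing order of $c_j$, all lists are sorted and are built in $O(n\log n)$ time.

At a node $v$, keep the maximum $\mu(v)$ of $Y_t$ over the leaves below $v$. Also keep $Q(v)$, the largest of the values $Q$ of its children and of $\mu(v)+c_j$ for the first job $j$ in its list, together with a job attaining it. Missing values count as $-\infty$. At the root, $Q$ is the maximum of $c_j+Y_t$ over $j\in S$ and $t\in W_j$. The value $M$ is obtained by a range query on $\mu$.

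Adding a constant to all leaves below $v$ adds that constant to $\mu(v)$ and $Q(v)$, so such additions can be stored as offsets at $v$. Removing a job $i$ from $S$ subtracts $p_i^+-p_i^-$ from the suffix $t\ge d_i^+$ and deletes $i$ from its lists. Both changes affect $O(\log n)$ nodes, including ancestors. An iteration thus takes $O(\log n)$ time, which proves Theorem~\ref{thm:main}(d).

\section{An extension and two hardness results}\label{sec:more}

Fixing the level is also useful when the processing times are correlated, for example by a bound on their total deviation.

\begin{theorem}\label{thm:polytope}
Let $P$ be any nonempty polytope of nonnegative vectors, given by rational linear inequalities. For rational piecewise linear costs satisfying~(\ref{eq:family}), a minmax-regret schedule can be found in polynomial time.
\end{theorem}
\begin{proof}
Let $H=\max_{p\in P}p(J)$. Fact~\ref{fact:costs} and inequality~(\ref{eq:lower}) do not use the shape of $P$. So it suffices to compute $g(S,j)$ and to run Algorithm~\ref{alg:main} with this single key for each job.

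Cut the levels from $\max_i\varphi_i^j(0)$ to $Z$ as in Section~\ref{sec:pl}. On an interval $(b,b')$, the sets $A_k$ and the order $\sigma_D$ are constant, and the $D_k$ are affine. Extend these affine functions to $[b,b']$. For each linear piece of $f_j^+$, solve the linear program
\[
\text{maximize } f_j^+(p(S))-z\quad\text{subject to}\quad p\in P,\quad b\le z\le b',\quad p(A_k)\le D_k(z)\ \ (k\in J),
\]
with $p(S)$ restricted to the closed domain of that piece. We claim that the best value found is $g(S,j)$.

For a feasible pair $(p,z)$, the schedule $\sigma_D$ completes each job $k$ by time $D_k(z)$. We have $\varphi_k^j(D_k(z))\le z$, also at $b$ and $b'$ by continuity. So $\opt_j(p)\le z$, and the objective is at most $g(S,j)$. Conversely, let $p$ attain $g(S,j)$, and choose the interval with $z=\opt_j(p)\in[b,b')$. By Lemma~\ref{lem:level}, we have $p(A_k)\le D_k(z+\varepsilon)$ for all small $\varepsilon>0$. Hence $(p,z)$ is feasible for one of the programs.
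\end{proof}

The intermediate lengths are essential to these results.

\begin{theorem}\label{thm:np}
If each $p_j$ must belong to $\{p_j^-,p_j^+\}$, then finding a minmax-regret schedule for weighted tardiness is NP-hard, even with fixed weights and due dates.
\end{theorem}
\begin{proof}
We reduce from \textsc{Subset Sum} with positive integers $a_i$ and target $B\ge3$. Adding an item if necessary, we may assume that some $a_i$ is at least $2B+2$. Create a job of weight $0$ and length in $\{0,a_i\}$ for each item. All these jobs precede a job $y$ of length $0$, due date $B+1$ and weight $w=B-1/2$. A further job $x$ is unconstrained and has length, due date and weight $1$.

Let $q$ be the total length of the item jobs. If $x$ follows $y$, then $x$ is last and the cost is $\gamma_1(q)=\max\{q,\ w(q-B-1)\}$. If $x$ precedes $y$, the cost is at least $\gamma_2(q)=w\max\{0,q-B\}$, with equality when $x$ is first. The optimal cost is $\min\{\gamma_1,\gamma_2\}$.

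We have $\gamma_2-\gamma_1\le w$, with equality for $q\ge2B+2$. So the best maximum regret with $x$ before $y$ is $B-1/2$. Moreover, $\gamma_1-\gamma_2$ equals $q$ for $q\le B$, and it is at most $3/2$ for $q\ge B+1$. So the maximum regret with $x$ last is $B$ if some subset sums to $B$, and at most $B-1$ otherwise. The position of $x$ in a minmax-regret schedule thus decides the instance.
\end{proof}

Finally, the bound in Theorem~\ref{thm:main}(c) is $O((n+m)^2)$, and this exponent is unlikely to be improvable. In \textsc{Orthogonal Vectors}, we are given two sets $U$ and $V$ of $\nu$ vectors in $\{0,1\}^d$, and ask whether some $u\in U$ and $v\in V$ are orthogonal. An $O(\nu^{2-\varepsilon}d^{O(1)})$-time algorithm for it, with $\varepsilon>0$, would refute the Strong Exponential Time Hypothesis (SETH)~\cite{Wil05}. We use a three-layer digraph of the kind known from the hardness of counting reachable vertices~\cite{Bor16}.

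\begin{theorem}\label{thm:seth}
Unless SETH fails, for no $\varepsilon>0$ can a minmax-regret schedule for lateness be found in $O((n+m)^{2-\varepsilon})$ time, even with fixed processing times.
\end{theorem}
\begin{proof}
Create a job of length $3$ for each $v\in V$, and a job of length $0$ for each coordinate $c$ and each $u\in U$. Add an arc from $v$ to $c$ if $v_c=1$, and from $c$ to $u$ if $u_c=1$. Add a job $x$ of length $2$ preceding all of $U$, and a job $y$ of length $1$ following all of $V$. Then $n+m=O(\nu d)$ and $H=3\nu+3$. The jobs of $U\cup\{y\}$ have due dates in $[0,H]$, and all other jobs have due date $H$.

For $j\notin U\cup\{y\}$, we have $\opt_j(p)=0$, so $g(S,j)\le0$. For $j\in U\cup\{y\}$, we have $\opt_j(p)=p(\{i\mid i\preceq j\})$. This is $3\nu+1$ for $j=y$. For $j=u$ it is $3\nu+2-3o(u)$, where $o(u)$ counts the vectors of $V$ orthogonal to $u$. Let $o^*=\max_uo(u)$.

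If $y$ precedes $x$, then $y$ is completed at time $3\nu+1$ and every $u$ at time $H$. By Fact~\ref{fact:costs}, the maximum regret is $3o^*+1$. If $x$ precedes $y$, then $y$ is completed at time $H$, and the maximum regret is at least $2$. The order $x$, $V$, coordinates, $U$, $y$ has maximum regret $\max\{2,3o^*\}$. Hence $y$ precedes $x$ in a minmax-regret schedule if and only if $o^*=0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the minmax-regret version of $1|\mathit{prec}|f_{\max}$ with interval processing times is solvable in strongly polynomial time for piecewise linear costs. Once the optimal value is fixed, a single threshold scenario dominates all others, and the search for a worst case becomes one-dimensional. This gives $O(n^3\log n)$ time for weighted tardiness with all data uncertain. For lateness, the exponent of our bound in terms of the input size is optimal under SETH.

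We do not know whether weighted tardiness can be handled in nearly quadratic time, as our only lower bound is the one for lateness. Facts~\ref{fact:costs}--\ref{fact:levels} hold for all continuous costs satisfying~(\ref{eq:family}), so other classes of costs can be treated whenever $\psi_{S,j}$ can be maximized efficiently. The preemptive problem with uncertain release dates is a natural next case.

\end{document}
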